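\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\BS}{\mathbb S}
\newcommand{\en}{\mathsf e}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Vector-valued Allen--Cahn dynamics past singularities]{Sharp interface limit of a vector-valued Allen--Cahn equation beyond singularities of the interface}
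\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Allen--Cahn system on $\mathbb T^m$ whose potential vanishes on two concentric spheres in $\R^n$. Its solutions are shown to converge to an integral Brakke flow, coupled to a harmonic map heat flow with a transmission condition. The interface need not be smooth, and the initial data need not be prepared. For $n=2$, and for any $n$ when the initial directions lie in an open hemisphere, the convergence holds for all time. In general it holds until the limiting direction field loses continuity. Dong and Wang had proved convergence for data close to a high-order expansion, as long as the limiting system has a smooth solution.
\end{abstract}
\maketitle

\section{Introduction}

The scalar Allen--Cahn equation describes a phase boundary of small width $\ve$. As $\ve\to0$ this boundary moves by mean curvature. The limit is understood while the motion is smooth \cite{Ch,dMS}, and also for all time, both in the level set sense \cite{ESS} and in the sense of Brakke \cite{Br,Il,To}.

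Rubinstein, Sternberg and Keller \cite{RSK1,RSK2} proposed the system
\begin{equation}\label{AC}
\pa_tu^\ve=\Delta u^\ve-\ve^{-2}\pa_uF(u^\ve),\qquad u^\ve(\cdot,0)=u_0^\ve,
\end{equation}
with a potential $F:\R^n\to[0,\infty)$ vanishing on two disjoint submanifolds. They predicted mean curvature flow for the interface and harmonic map heat flow on each side of it. Bronsard and Stoth \cite{BS} proved this for two concentric circles and radially symmetric solutions. The static problem was treated by Lin, Pan and Wang \cite{LPW}.

Without symmetry, two methods have been used for the evolution. Matched asymptotic expansions were applied to the orthogonal group by Fei, Lin, Wang and Zhang \cite{FLWZ}, and to concentric spheres by Dong and Wang \cite{DW}. Modulated energies were applied by Laux and Liu \cite{LL}, by Liu \cite{Liu}, and by X.~Wang \cite{Wa}, who also recovered the transmission condition for the orthogonal group. Both methods start from a smooth mean curvature flow and from data prepared relative to it.

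Results past singularities have appeared only recently, and they concern isolated wells. Laux and Takasao \cite{LT} obtained a multiphase Brakke flow for a specially designed, $\ve$-dependent potential. Dai, Fu, Wang and Wang \cite{DFWW} described the planar limit for general multi-well potentials, where equipartition of energy may fail. For wells of positive dimension, global convergence is listed as open in the introduction of \cite{LT}.

We work in the setting of \cite{DW}. Let $\Omega=\R^m/\mathbb Z^m$, $m,n\ge2$, $0<a<b$, and
\[
F(u)=W(|u|),\qquad W=\tfrac12S^2,\qquad S(\rho)=\tfrac1{\sqrt2}(\rho^2-a^2)(b^2-\rho^2).
\]
Put $\sigma=\int_a^bS$, and let $\rho_*=\sqrt{(a^2+b^2)/2}$ be the maximum point of $W$ in $[a,b]$. We write $u^\ve=\rho^\ve\om^\ve$ with $\rho^\ve=|u^\ve|$. In the limit, $\rho^\ve$ should equal $b$ and $a$ on two regions $\Omega_t^+$ and $\Omega_t^-$ with common boundary $\Gamma_t$, and
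\begin{equation}\label{limit}
\begin{cases}
\pa_t\om^\pm=\Delta\om^\pm+|\nabla\om^\pm|^2\om^\pm&\text{in }\Omega_t^\pm,\\
\Gamma_t\text{ moves by mean curvature},\\
\om^+=\om^-,\qquad b^2\pa_\nu\om^+=a^2\pa_\nu\om^-&\text{on }\Gamma_t.
\end{cases}
\end{equation}

\begin{definition}\label{def}
A \emph{weak solution} of \eqref{limit} on $[0,T_*)$ is a triple $(\mu_t,\chi,\om)$ with the following properties for each $T<T_*$.
\begin{enumerate}
\item[(i)] For a.e.\ $t$, the measure $\sigma^{-1}\mu_t$ is the weight of an integral $(m-1)$-varifold with mean curvature $H$. Moreover $\int_0^T\!\int|H|^2d\mu_tdt<\infty$, and for $0\le t_1<t_2\le T$ and $0\le\phi\in C^1$,
\begin{equation}\label{brakke}
\int\phi\,d\mu_t\Big|_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\big(\pa_t\phi+H\cdot\nabla\phi-\phi|H|^2\big)\,d\mu_tdt.
\end{equation}
\item[(ii)] $\chi\in C([0,T];L^1(\Omega;\{0,1\}))$, $\sigma|\nabla\chi(\cdot,t)|\le\mu_t$, and $\pa_t\chi$ is a finite measure on $\Omega\times(0,T)$.
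\item[(iii)] $\om\in C(\Omega\times[0,T];\BS^{n-1})$, $\nabla\om\in L^2(\Omega\times(0,T))$, and with $w=a^2+(b^2-a^2)\chi$,
\begin{equation}\label{weak}
\pa_t(w\om)-\om\,\pa_tw=\dv(w\nabla\om)+w|\nabla\om|^2\om\qquad\text{in }\mathcal D'(\Omega\times(0,T)).
\end{equation}
\end{enumerate}
\end{definition}

If the interface is smooth and $\om$ is smooth up to it from both sides, then (iii) is equivalent to the first and third lines of \eqref{limit}.

Let $\mu_t^\ve=\big(\frac\ve2|\nabla u^\ve|^2+\frac1\ve F(u^\ve)\big)dx$ and $\xi^\ve=\frac\ve2|\nabla u^\ve|^2-\frac1\ve F(u^\ve)$. We consider data $u_0^\ve\in H^1\cap C^0(\Omega;\R^n)$ such that, for some constant $K\ge b$,
\begin{enumerate}
\item[(A1)] $K^{-1}\le|u_0^\ve|\le K$;
\item[(A2)] $\mu_0^\ve(B_r(x))\le Kr^{m-1}$ for all $x$ and $\ve\le r\le1$;
\item[(A3)] $u_0^\ve/|u_0^\ve|$ converges uniformly to a continuous map $\om_0$.
\end{enumerate}
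No profile, initial hypersurface or bound on the discrepancy $\xi^\ve$ is prescribed.

\begin{theorem}[Convergence past singularities]\label{main}
Assume (A1)--(A3). Every sequence $\ve\to0$ has a subsequence for which there are $T_*\in(0,\infty]$ and a weak solution $(\mu_t,\chi,\om)$ on $[0,T_*)$ with $\om(\cdot,0)=\om_0$ such that, for $0<\tau<T<T_*$,
\begin{gather*}
\mu_t^\ve\rightharpoonup\mu_t\ \text{ for all }t\in[0,T],\qquad \rho^\ve\to a+(b-a)\chi\ \text{ in }C([0,T];L^1(\Omega)),\\
\om^\ve\to\om\ \text{ uniformly on }\Omega\times[0,T],\qquad\nabla\om^\ve\to\nabla\om\ \text{ in }L^2(\Omega\times(\tau,T)),
\end{gather*}
and $\xi^\ve\to0$ in $L^1(\Omega\times(0,T))$. The map $\om$ is locally H\"older continuous for $t>0$. Furthermore:
\begin{enumerate}
\item[(a)] If $n=2$, then $T_*=\infty$.
\item[(b)] If $\om_0$ takes values in an open hemisphere, then $T_*=\infty$.
\item[(c)] There is $\kappa=\kappa(m,n,a,b,K)>0$ with the following property. If $0\le t<T_*$, $0<r\le1$ and $\osc_{B_r(x)}\om(\cdot,t)<\kappa$ for all $x$, then $T_*\ge t+\kappa r^2$.
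\end{enumerate}
\end{theorem}

By (c), $T_*$ can be finite only if $\om$ fails to be uniformly continuous on $\Omega\times[0,T_*)$. The next theorem treats a fixed initial map, whose energy is in general of order $1/\ve$.

\begin{theorem}[Unprepared data]\label{gen}
Let $u_0^\ve=u_0\in C^2(\Omega;\R^n\setminus\{0\})$. Suppose that $\Gamma_0=\{|u_0|=\rho_*\}$ is nonempty and that $\nabla|u_0|\ne0$ on it. Then there are times $s_\ve\le C\ve^2|\log\ve|$ such that the maps $u^\ve(\cdot,s_\ve)$ satisfy (A1)--(A3) with $\om_0=u_0/|u_0|$. Thus Theorem \ref{main} applies to $u^\ve(\cdot,\cdot+s_\ve)$. The limit satisfies $\spt\mu_0\subset\Gamma_0$ and $\chi(\cdot,0)=\mathbf 1_{\{|u_0|>\rho_*\}}$.
\end{theorem}

Since the limit is continuous in time, the unshifted solutions $u^\ve(\cdot,t)$ have the same $L^1$ limit for $0<t<T_*$. Our last theorem identifies the limit when a classical solution exists.

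\begin{theorem}[Agreement with smooth solutions]\label{ws}
Let $(\Gamma_t,\om^\pm)$ be a smooth solution of \eqref{limit} on $[0,T]$, and set $\bar\om=\om^\pm$ in $\Omega_t^\pm$. Suppose that a limit in Theorem \ref{main} has $\spt\mu_0\subset\Gamma_0$, $\chi(\cdot,0)=\mathbf 1_{\Omega_0^+}$ and $\om_0=\bar\om(\cdot,0)$. Then $T_*>T$, and on $[0,T]$ we have $\spt\mu_t\subset\Gamma_t$, $\chi(\cdot,t)=\mathbf 1_{\Omega_t^+}$ and $\om=\bar\om$.
\end{theorem}

The data of \cite[Theorem 1.3]{DW} satisfy (A1)--(A3). Hence the convergence proved there is recovered for every $m$ and $n$, under much weaker assumptions, and it extends to later times.

\begin{remark}
We do not obtain the high-order error bounds of \cite{DW}. For $n\ge3$ the harmonic map heat flow can itself blow up \cite{CD}, and we do not prove any convergence beyond a finite $T_*$. In that case the results of \cite{Liu,Wa} are complementary to ours: for their potentials they allow $H^1$ direction fields, but they need a smooth interface. We also do not treat data with zeros.

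Some hypothesis on the directions is necessary. For $n=2$ there are stationary solutions $\rho_\ve e^{ik_\ve x_1}$ with $\ve k_\ve^2\to1$ and constants $\rho_\ve\to b$. They satisfy (A1) and (A2), yet their energy measures tend to $\frac12b^2dx$.
\end{remark}

The proof follows the plan of Ilmanen \cite{Il}, which rests on Huisken's monotonicity formula \cite{Hu}. Three obstacles come from the directions.

First, the Modica inequality $\xi^\ve\le0$ is false here. We show instead that $\ve|\nabla\rho^\ve|-S(\rho^\ve)$ obeys a damped parabolic inequality. This bounds $\xi_+^\ve$ linearly by an average of $\ve|\nabla\om^\ve|^2$.

Second, the angular energy is smaller than the interfacial energy by a factor $\ve$, and it is not monotone. We bound it on each parabolic cylinder by the density ratios of $\mu^\ve_t$. The resulting error in the monotonicity formula is of order $\ve/r$ at scale $r$, so it can be summed and absorbed. A bootstrap on density ratios of this kind was used for a transport term in \cite{TT}.

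Third, we must show that $u^\ve$ does not vanish and that $\om^\ve$ stays continuous. The directions solve an equation of the form $w\pa_tv=\dv(w\nabla v)+\dots$ with $w=|u^\ve|^2$ rough in both space and time. For general bounded positive coefficients, equations of this type have no H\"older estimate \cite{CS}. However, if Nash's logarithmic estimate \cite{Na,FS} is carried out with a backward heat kernel $G$, the only new term is
\[
\pa_tw+\nabla\log G\cdot\nabla w.
\]
This is the quantity whose square is dissipated in Huisken's formula. Its total effect over all scales is therefore bounded, and a H\"older estimate follows, whatever the singularities of the interface.

Section \ref{s2} contains the estimates at the scale of the layer. Section \ref{s3} proves the monotonicity formula, and Section \ref{s4} the H\"older estimate. The time $T_*$ is studied in Section \ref{s5}. In Section \ref{s6} we pass to the limit and prove Theorem \ref{ws}. Theorem \ref{gen} is proved in Appendix \ref{app}.

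\subsection*{Notations}
\begin{itemize}
\item Functions on $\Omega$ are regarded as periodic functions on $\R^m$. The oscillation of a map on a set is the diameter of the image of that set.
\item Constants $c,C$ depend only on $m,n,a,b,K$, and further dependence is shown by a subscript. The parameter $\ve$ is always small.
\item $Q_r^\tau(x,t)=B_r(x)\times\big((t-r^2,t]\cap[\tau,\infty)\big)$, and $Q_r=Q_r^0$.
\item $P_t$ is the heat semigroup on $\R^m$. For a pole $(x_0,t_0)$ we write
\[
s=t_0-t,\qquad G=(4\pi s)^{-m/2}e^{-|x-x_0|^2/4s},\qquad D=\pa_t+\nabla\log G\cdot\nabla.
\]
\end{itemize}

\section{Estimates at the scale of the layer}\label{s2}

\subsection{Rescaling and the initial layer}
In Sections \ref{s2}--\ref{s4} we work with
\[
u(x,t)=u^\ve(\ve x,\ve^2(t+1)),\quad t\ge-1,\qquad \en=\tfrac12|\nabla u|^2+F(u),\qquad\xi=\tfrac12|\nabla u|^2-F(u).
\]
Set $R_\ve=2\sqrt m/\ve$ and $t_\ve=|\log\ve|^2$. We have $\pa_tu=\Delta u-gu$, where $g$ is a polynomial in $|u|^2$ which is nonnegative for $|u|\ge b$. Hence $|u|\le K$, and every derivative of $u$ is bounded for $t\ge0$, uniformly in $\ve$.

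The total energy decreases, and for a weight $\zeta=\zeta(x)$,
\begin{equation}\label{loc}
\frac d{dt}\int\zeta^2\en+\frac12\int\zeta^2|\pa_tu|^2\le4\int|\nabla\zeta|^2\en.
\end{equation}
For $r\ge1$ we take $\zeta=e^{-|x-x_0|/r}$ and use (A2), and for $r\le1$ we use $\en\le C$. This gives
\begin{equation}\label{dens0}
\int_{B_r(x_0)}\en(\cdot,0)\le Cr^{m-1}\qquad(0<r\le R_\ve).
\end{equation}

Where $u\neq0$, write $u=\rho\om$, $w=\rho^2$ and $\cL=\pa_t-w^{-1}\dv(w\nabla\,\cdot\,)$. Then
\begin{equation}\label{polar}
\pa_t\rho=\Delta\rho-W'(\rho)-f,\qquad f=\rho|\nabla\om|^2,\qquad\cL\om=|\nabla\om|^2\om.
\end{equation}
If $n=2$ and $\om=e^{i\theta}$, the last equation becomes $\cL\theta=0$.

\begin{lemma}\label{layer}
For $-1\le t\le t_\ve$ we have $u\ne0$ and
\[
|\om(x,t)-\om(x,-1)|\le2\osc_{B_{|\log\ve|^3}(x)}\om(\cdot,-1)+\ve.
\]
Moreover, there is $c_0\in(0,a/4)$ such that $\rho\ge2c_0$ for $-1\le t\le0$.
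\end{lemma}

\begin{proof}
For all $t>-1$,
\begin{equation}\label{kernel}
u(x,t)=\int\mathsf p(x,t;y)\,u(y,-1)\,dy,
\end{equation}
where $\mathsf p$ is the fundamental solution of the scalar operator $\pa_t-\Delta+g$. As $|g|\le C$, it lies between $e^{-C(t+1)}$ and $e^{C(t+1)}$ times the heat kernel. Thus $u(x,t)=\mathfrak m\int\om(y,-1)\,d\pi(y)$, with a probability measure $\pi$ and a number $\mathfrak m\ge K^{-1}e^{-C(t+1)}$. For $t\le t_\ve$, the mass of $\pi$ outside $B_{|\log\ve|^3}(x)$ is at most
\[
C\exp\Big(2C(t+1)-\frac{|\log\ve|^6}{8(t+1)}\Big)\le\frac\ve4.
\]
The oscillation in the statement tends to zero by (A3), and all assertions follow.
\end{proof}

If $t\ge0$ and $\rho\ge c_0$ on $B_1(x)\times\{t\}$, then $\om$ is bounded in $C^4$ there. By interpolation,
\begin{equation}\label{interp}
|\nabla^j\om(x,t)|\le C\Big(\osc_{B_1(x)}\om(\cdot,t)\Big)^{1-j/4},\qquad j=1,2.
\end{equation}

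Until Proposition \ref{apriori} we assume, with a small $\delta>0$, that
\begin{equation}\tag{H}\label{H}
\rho\ge c_0,\qquad|\nabla\om|+|\nabla^2\om|\le\delta\qquad\text{on }\R^m\times[0,T].
\end{equation}
Since $W'(2c_0)<0$, the constant $2c_0$ is then a subsolution of the equation for $\rho$. So in fact $\rho\ge2c_0$ on $[0,T]$.

\subsection{A substitute for the Modica inequality}
The polynomial $S$ has four distinct real roots $r_i$. Hence there is $\lambda>0$ with
\begin{equation}\label{laguerre}
S'^2-SS''=\frac12\sum_i\prod_{j\ne i}(\rho-r_j)^2\ge2\lambda.
\end{equation}
In particular $W''=S'^2+SS''\ge2\lambda-C|S|$ on bounded sets. Define
\[
\cK_\tau h(t)=\int_\tau^te^{-\lambda(t-t')}P_{t-t'}h(t')\,dt'.
\]
If $(\pa_t-\Delta+\lambda)Y\le h$ in distributions and $Y,h$ grow at most polynomially, then $Y(t)\le e^{-\lambda(t-\tau)}P_{t-\tau}Y(\tau)+\cK_\tau h(t)$.

\begin{lemma}\label{discrep}
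If \eqref{H} holds with $\delta\le c$, then for $0\le\tau\le t\le T$,
\[
\xi_+\le Ce^{-\lambda(t-\tau)}+C\cK_\tau|\nabla\om|^2.
\]
\end{lemma}

\begin{proof}
Let $Z=|\nabla\rho|-S(\rho)$ and $Y=Z_++|\nabla\om|^2$. We have
\[
2\xi=Z\,(|\nabla\rho|+S)+w|\nabla\om|^2,
\]
and $S\ge0$ wherever $Z\le0$. Therefore $\xi_+\le CY$, and it suffices to estimate $Y$.

\emph{Step 1: $Z_+$ is small after a bounded time.} We use a Bernstein argument as in \cite{HT}. Let $\gamma>0$ be small. If $\delta$ is small in terms of $\gamma$, comparison with ordinary differential equations gives $\dist(\rho,[a,b])\le\gamma$ for $t\ge L_1(\gamma)$. For these times $(\rho-\rho_*)W'(\rho)\le C\gamma$. Put
\[
\widetilde W=W-\tfrac\gamma2(\rho-\rho_*)^2,\qquad B=\tfrac12|\nabla\rho|^2-\widetilde W(\rho).
\]
By \eqref{polar},
\[
(\pa_t-\Delta)B=-|\nabla^2\rho|^2-\gamma|\nabla\rho|^2+\widetilde W'W'+\widetilde W'f-\nabla\rho\cdot\nabla f.
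\]
Consider a spatial maximum of $B$ at which $B>K^2\gamma$. There $\nabla\rho\ne0$ and $\nabla^2\rho\,\nabla\rho=\widetilde W'\nabla\rho$, so $|\nabla^2\rho|^2\ge\widetilde W'^2$. Also $\widetilde W'(W'-\widetilde W')\le\gamma(\rho-\rho_*)W'\le C\gamma^2$. Taking $\delta\le\gamma$, we get $\pa_tB\le-2\gamma B+C\gamma^2$ at this point.

Hence $B\le C\gamma$ for $t\ge L(\gamma)$, and then $Z\le|S|-S+C\sqrt\gamma\le C\sqrt\gamma$. We fix $\gamma$ so that $|S''(\rho)|Z_+\le\lambda$ for $t\ge L$.

\emph{Step 2: damping.} Kato's inequality and \eqref{polar} give
\begin{align*}
(\pa_t-\Delta)|\nabla\rho|&\le-(S'^2+SS'')|\nabla\rho|+|\nabla f|,\\
(\pa_t-\Delta)S(\rho)&=-SS'^2-S''|\nabla\rho|^2-S'f.
\end{align*}
Subtracting and using $|\nabla\rho|=S+Z$, we find
\[
(\pa_t-\Delta)Z\le-(S'^2-SS''-S''Z)Z+|\nabla f|+S'f.
\]
By \eqref{laguerre} and Step 1, for $t\ge L$,
\[
(\pa_t-\Delta+\lambda)Z_+\le C|\nabla\om|^2+C|\nabla\om||\nabla^2\om|.
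\]
The drift $2\nabla\log\rho$ in $\cL$ is bounded together with its gradient. Differentiating the equation for $\om$ therefore gives
\[
(\pa_t-\Delta)|\nabla\om|^2\le-|\nabla^2\om|^2+C|\nabla\om|^2.
\]
Adding the two inequalities, we obtain $(\pa_t-\Delta+\lambda)Y\le C|\nabla\om|^2$ for $t\ge L$. Since $Y\le C$ for all $t\in[0,T]$, the lemma follows by integrating from the time $\max(\tau,L)$.
\end{proof}

\subsection{Derivatives of the modulus}
The energy controls derivatives of $\rho$ in $L^2$. The next lemma shows that certain derivatives are also localized where the energy is.

\begin{lemma}\label{Xrho}
Let either $X=\pa_t$ and $k=0$, or $X=2(t-t_0)\pa_t+(x-x_0)\cdot\nabla$ and $k=2$. If \eqref{H} holds, then for $0\le\tau\le t\le T$,
\[
|X\rho|^2\le Ce^{-\lambda(t-\tau)}P_{t-\tau}|Xu(\tau)|^2+C\,(\cK_\tau\en)\,\cK_\tau\big(|Xu|^2+k\big).
\]
\end{lemma}

\begin{proof}
We have $(\pa_t-\Delta)X=(X+k)(\pa_t-\Delta)$ and $X\nabla=\nabla X-\frac k2\nabla$. Thus
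\[
(\pa_t-\Delta+W'')X\rho=-kW'-|\nabla\om|^2X\rho-2\rho\nabla\om:\nabla X\om.
\]
From $X\om=\rho^{-1}(I-\om\otimes\om)Xu$ we get $|\nabla X\om|\le C(|Xu|+|\nabla Xu|)$. We also have $W''\ge2\lambda-C|S|$ and $|S|+|W'|+|\nabla\om|\le C\sqrt\en$. Hence
\[
(\pa_t-\Delta+\lambda)|X\rho|\le C\sqrt\en\,\big(|Xu|+|\nabla Xu|+k\big).
\]
Duhamel's formula and the Cauchy--Schwarz inequality give the assertion, with an additional term $\cK_\tau|\nabla Xu|^2$ in the last factor.

To remove this term, apply $X$ to the equation for $u$. This yields
\[
(\pa_t-\Delta+\lambda)|Xu|^2+2|\nabla Xu|^2\le C(|Xu|^2+k),
\]
so that
\[
\cK_\tau|\nabla Xu|^2\le e^{-\lambda(t-\tau)}P_{t-\tau}|Xu(\tau)|^2+C\cK_\tau(|Xu|^2+k).
\]
As $\cK_\tau\en\le C$, the proof is complete.
\end{proof}

\section{Monotonicity formula and density bound}\label{s3}

\subsection{The angular energy}
Call a set $Q$ \emph{$M$-tame} if one of the following holds:
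\begin{itemize}
\item there is $p\in\BS^{n-1}$ with $\om\cdot p\ge1/M$ on $Q$;
\item $n=2$, and $\om=e^{i\theta}$ on $Q$ with $\theta$ continuous and $\osc_Q\theta\le M$.
\end{itemize}
A set on which $\osc\om\le1$ is $2$-tame. In addition to \eqref{H} we now assume, for some $M\ge1$ and $0<r_0\le1$, that
\begin{equation}\tag{T}\label{T}
\text{every cylinder }Q_{r_0/\ve}(x,t)\text{ with }t\le T\text{ is $M$-tame.}
\end{equation}
Let $\Lambda$ be the supremum of $r^{1-m}\int_{B_r(x)}\en(\cdot,t)$ over $x\in\R^m$, $0<r\le R_\ve$ and $0\le t\le T$. It is finite, since $\en$ is bounded.

\begin{lemma}\label{cacc}
For $1\le r\le2R_\ve$ and every cylinder $Q_r=Q_r(x,t)$ with $t\le T$,
\[
\iint_{Q_r}|\pa_t\rho|\le C(1+\Lambda)r^m,\qquad
\iint_{Q_r}|\nabla\om|^2\le C_M(1+\Lambda)\,r^m\Big(1+\frac{\ve^2r^2}{r_0^2}\Big).
\]
\end{lemma}

\begin{proof}
By the definition of $\Lambda$ and by \eqref{loc},
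\[
\iint_{Q_r}\en\le C\Lambda r^{m+1},\qquad\iint_{Q_r}|\pa_tu|^2\le C\Lambda r^{m-1}.
\]
The function $\cK_0h$ is a superposition of translates of $h\mathbf 1_{\{t\ge0\}}$ from earlier times, with total weight at most $1/\lambda$. So the same bounds hold for $\cK_0\en$ and $\cK_0|\pa_tu|^2$. Lemma \ref{Xrho} gives
\[
|\pa_t\rho|\le Ce^{-\lambda t/2}+C(\cK_0\en)^{1/2}(\cK_0|\pa_tu|^2)^{1/2},
\]
and the first estimate follows from the Cauchy--Schwarz inequality.

Next let $2r\le r_0/\ve$. On the tame set $Q_{2r}$ put $v=M(1-\om\cdot p)$ or $v=\frac12(\theta-\inf\theta)^2$. In both cases
\[
0\le v\le C_M,\qquad|\nabla v|\le C_M|\nabla\om|,\qquad\cL v\le-|\nabla\om|^2.
\]
Multiply the last inequality by $w\zeta^2$, where $\zeta(x)$ is a cutoff between $B_r$ and $B_{2r}$, and integrate over $Q_{2r}$. We obtain
\[
\iint w\zeta^2|\nabla\om|^2\le C_Mr^m+C_M\iint_{Q_{2r}}|\pa_tw|+C_M\iint w\zeta|\nabla\zeta||\nabla\om|.
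\]
Young's inequality and the first estimate prove the second estimate for these $r$. A larger cylinder is covered by $C(\ve r/r_0)^{m+2}$ cylinders of radius $r_0/2\ve$, which gives the general case.
\end{proof}

\subsection{The monotonicity formula}
For a pole $(x_0,t_0)$ set
\[
\Theta(t)=\sqrt s\int\en\,G\,dx,\qquad\mathcal D(t)=\sqrt s\int|Du|^2G\,dx.
\]

\begin{lemma}\label{mono}
Assume \eqref{H} and \eqref{T}. If $0\le t_1\le t_2\le T$ and $t_2<t_0\le t_1+2R_\ve^2$, then
\begin{equation}\label{mon}
\Theta(t_2)+\int_{t_1}^{t_2}\mathcal D\le\Theta(t_1)+\frac C{\sqrt{1+t_0-t_1}}+C_M(1+\Lambda)\big(\delta+\ve r_0^{-2}\big).
\end{equation}
Moreover, there is $c_M>0$ such that, if
\begin{equation}\label{small}
\delta+\ve r_0^{-2}\le c_M,
\end{equation}
then $\Lambda\le C$ and $\int_{t_1}^{t_2}\mathcal D\le C$. This constant $C$ does not depend on $M$, $r_0$ or $T$.
\end{lemma}

\begin{proof}
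The computation of Struwe and Ilmanen \cite{St,Il} applies to systems and gives
\[
\frac d{dt}\int\en G=-\int|Du|^2G+\frac1{2s}\int|\nabla u|^2G,
\qquad\text{hence}\qquad
\Theta'+\mathcal D=\frac1{2\sqrt s}\int\xi G.
\]
We insert Lemma \ref{discrep} with $\tau=t_1$ and use
\begin{equation}\label{semi}
\int G(t)\,P_{t-t'}h=\int G(t')\,h,\qquad
\int_{t'}^{t_0}\frac{e^{-\lambda(t-t')}}{\sqrt{t_0-t}}\,dt\le\frac C{\sqrt{1+t_0-t'}}.
\end{equation}
It follows that
\[
\int_{t_1}^{t_2}\frac1{2\sqrt s}\int\xi_+G\le\frac C{\sqrt{1+t_0-t_1}}+C\int_{t_1}^{t_2}\frac1{\sqrt{1+s}}\int|\nabla\om|^2G.
\]
By \eqref{H}, the times with $s\le\delta^{-2}$ contribute at most $C\delta$ to the last integral. Now let $r=2^j/\delta\le2R_\ve$ with $j\ge0$. We cover the strip $r^2\le s\le4r^2$ by cylinders of radius $r$, and use Lemma \ref{cacc} and the decay of $G$. This strip contributes at most
\[
C_M(1+\Lambda)\big(r^{-1}+\ve^2r\,r_0^{-2}\big).
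\]
Summation over $j$ proves \eqref{mon}.

Given $x_0$, $t_2\le T$ and $r\le R_\ve$, choose $t_0=t_2+r^2$ and $t_1=\max(0,t_2-R_\ve^2)$. Then $r^{1-m}\int_{B_r(x_0)}\en(\cdot,t_2)\le C\Theta(t_2)$. Also $\Theta(t_1)\le C$. This follows from \eqref{dens0} if $t_1=0$. If $t_1>0$, then $t_0-t_1$ is comparable to $R_\ve^2$, and it follows from the decrease of the total energy. Thus
\[
\Lambda\le C+C_M(1+\Lambda)(\delta+\ve r_0^{-2}).
\]
If $c_M$ is small, we get $\Lambda\le C$, and the last term of \eqref{mon} is at most $1$. Finally $\Theta(t_1)\le C\Lambda$ for every admissible $t_1$, which bounds $\int\mathcal D$.
\end{proof}

\section{H\"older estimate for the direction field}\label{s4}

In the next three lemmas we assume \eqref{H}, \eqref{T} and \eqref{small}.

\subsection{Estimate for the motion of the weight}
Write $\|\phi\|^2=\int\phi^2G\,dx$.

\begin{lemma}\label{drift}
Let $t_\ve\le t_1<t_0\le T$ and $t_0-t_1\le R_\ve^2$. There is a function $h(t)\ge0$ with $\int_{t_1}^{t_0}h^2\le C$ such that, for $t_1\le t<t_0$,
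\[
\int|\phi|\,|Dw|\,G\,dx\le h(t)\|\nabla\phi\|
\]
for every bounded Lipschitz function $\phi$ with $\int\phi\,wG\,dx=0$.
\end{lemma}

\begin{proof}
Since $c\le w\le C$, the Gaussian Poincar\'e inequality gives $\|\phi\|^2\le Cs\|\nabla\phi\|^2$. Integrating $\phi^2(x-x_0)\cdot\nabla G$ by parts then gives
\begin{equation}\label{poinc}
\|\phi\|^2+s^{-1}\big\||x-x_0|\phi\big\|^2\le Cs\|\nabla\phi\|^2.
\end{equation}
For $s\le1$ we use $|Dw|\le C(1+|x-x_0|/s)$ and take $h=C$.

Let $s\ge1$. Put $\tau=t_1-t_\ve$ and $\beta=\cK_\tau\en(\cdot,t)$. By Lemma \ref{mono}, $\int_{B_r}\beta\le Cr^{m-1}$ for all balls with $r\le R_\ve$. The Meyers--Ziemer inequality \cite{MZ} states that a measure $\nu$ with $\nu(B_r)\le r^{m-1}$ for all balls satisfies $\int|\psi|\,d\nu\le C\int|\nabla\psi|$ for $\psi\in C_c^1(\R^m)$. With a partition of unity at scale $R_\ve$, it gives $\int|\psi|\beta\le C\int(|\nabla\psi|+\ve|\psi|)$. Take $\psi=\phi^2G$ and use \eqref{poinc} and $\ve\sqrt s\le C$. We obtain
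\begin{equation}\label{trace}
\int\phi^2\beta G\le C\int\Big(|\phi||\nabla\phi|+\frac{|x-x_0|}s\phi^2+\ve\phi^2\Big)G\le C\sqrt s\,\|\nabla\phi\|^2.
\end{equation}

Let $X$ be the second vector field in Lemma \ref{Xrho}, so that $X=-2sD$. Since $t_0-\tau\le2R_\ve^2$, we have $\int|Xu(\tau)|^2G(\tau)\le CR_\ve^4$. By Lemma \ref{Xrho}, the Cauchy--Schwarz inequality, \eqref{semi}, \eqref{poinc} and \eqref{trace}, the asserted inequality holds with
\[
h(t)^2=CR_\ve^4e^{-\lambda(t-\tau)}+Cs^{-3/2}\int G\,\cK_\tau\big(|Xu|^2+1\big)\,dx.
\]
The first term has integral at most $C$, because $t-\tau\ge|\log\ve|^2$. For the second we use \eqref{semi} and the inequality $t_0-t'\le s(1+t-t')$, valid for $t'\le t$. Its integral over $(t_1,t_0-1)$ is at most
\[
C+C\int_\tau^{t_0-1}s^{-3/2}\int|Xu|^2G\,dx\,dt=C+4C\int_\tau^{t_0-1}\mathcal D\,dt.
\]
This is bounded by Lemma \ref{mono}.
\end{proof}

\subsection{A lower bound for supersolutions}

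\begin{lemma}\label{growth}
For each $\gamma\in(0,1)$ there is $A=A_\gamma\ge4$ with the following property. Let $0<r\le R_\ve/2$, $t_\ve\le t_1<t_0\le T$ and $t_0-t_1\le3r^2$. Let $v$ be smooth on $B_{Ar}(x_0)\times[t_1,t_0]$, with $0\le v\le1$ and $\cL v\ge0$. Suppose that either
\begin{enumerate}
\item[(i)] $v(\cdot,t_1)\ge\gamma$ on $B_{Ar}(x_0)$, or
\item[(ii)] $v\ge\gamma$ on a subset $E$ of $B_{2r}(x_0)\times[t_1,t_0-r^2]$ with $|E|\ge\gamma r^{m+2}$.
\end{enumerate}
Then $v(x_0,t_0)\ge e^{-A}$.
\end{lemma}

\begin{proof}
Let $R=Ar$. Choose $\zeta\in C_c^\infty(B_R(x_0))$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{R/2}(x_0)$ and $|\nabla\zeta|^2\le C\zeta R^{-2}$. Put
\[
\ell_0=\log(v+e^{-A}),\qquad\ell=\zeta\ell_0,\qquad\bar\ell(t)=\frac{\int\ell\,wG}{\int wG}.
\]
Then $|\ell_0|\le A$ and $\cL\ell_0\ge|\nabla\ell_0|^2$. Moreover $\bar\ell(t)\to\ell(x_0,t_0)$ as $t\uparrow t_0$.

Since $\pa_tG=-\Delta G$, integration by parts gives $\frac d{dt}\int\ell wG=\int wG\,\cL\ell+\int\ell\,G\,Dw$. The same formula holds with $\ell$ replaced by $1$. Hence
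\begin{equation}\label{nash}
\Big(\int wG\Big)\bar\ell'=\int wG\,\cL\ell+\int(\ell-\bar\ell)\,G\,Dw.
\end{equation}
For the first term on the right,
\begin{align*}
\int wG\,\cL\ell&=\int wG\big(\zeta\cL\ell_0-\nabla\zeta\cdot\nabla\ell_0+\ell_0\nabla\zeta\cdot\nabla\log G\big)\\
&\ge\frac14\int wG|\nabla\ell|^2-CA^2\big(R^{-2}+s^{-1}\big)\int_{|x-x_0|\ge R/2}G\\
&\ge c\|\nabla\ell\|^2-CA^2sR^{-4}.
\end{align*}
In the last step we bounded the tail of $G$ by $Cs^2R^{-4}$. By Lemma \ref{drift}, the second term in \eqref{nash} is at least $-h\|\nabla\ell\|$. Young's inequality therefore gives
\[
\bar\ell'\ge c\|\nabla\ell\|^2-Ch^2-CA^2sR^{-4}.
\]
Integrating, we find a constant $C_0$ independent of $A$ such that
\begin{equation}\label{logh}
\ell(x_0,t_0)\ge\bar\ell(t)+c\int_t^{t_0}\|\nabla\ell\|^2-C_0\qquad(t_1\le t<t_0).
\end{equation}

We claim that $\ell(x_0,t_0)\ge-A/2$ if $A$ is large. In case (i) this is immediate from \eqref{logh}, since $\bar\ell(t_1)\ge\log\gamma$.

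In case (ii), suppose the claim fails. Then \eqref{logh} gives $\bar\ell\le-A/4$ at all times, while $\ell\ge\log\gamma\ge-A/8$ on $E$. On $E$ we also have $G\ge cr^{-m}$ and $s\le3r^2$. By \eqref{poinc},
\[
\int_{t_1}^{t_0}\|\nabla\ell\|^2\ge c\iint_Es^{-1}(\ell-\bar\ell)^2G\ge c\gamma A^2.
\]
Now \eqref{logh} at $t=t_1$ yields $-A/2\ge-A+c\gamma A^2-C_0$, which is false for large $A$.

The claim gives $v(x_0,t_0)\ge e^{-A/2}-e^{-A}\ge e^{-A}$.
\end{proof}

\subsection{Decay of the oscillation}

\begin{lemma}\label{osc}
Let $t_\ve\le\tau\le t_*\le T$, and let all cylinders have the vertex $(x_*,t_*)$.
\begin{enumerate}
\item[(i)] If $0<r\le R\le R_\ve/2$ and $Q_R^\tau$ is $M'$-tame, then
\begin{equation}\label{holder}
\osc_{Q_r^\tau}\om\le C_{M'}\Big(\frac rR\Big)^\alpha+C_{M'}\osc_{B_R(x_*)}\om(\cdot,\tau),\qquad\alpha=\alpha_{M'}>0.
\end{equation}
The last term can be omitted if $t_*-\tau\ge R^2$.
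\item[(ii)] There is $A\le C$ such that the following holds. If $n=2$, $r\le R_\ve/2$, $R=(A+1)r$, and $\om$ has a continuous lift $\vartheta$ on $Q_R^\tau$, then
\begin{equation}\label{step}
\osc_{Q_r^\tau}\vartheta\le\max\Big\{(1-e^{-A})\osc_{Q_R^\tau}\vartheta,\ 2\osc_{B_R(x_*)}\vartheta(\cdot,\tau)\Big\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \eqref{step} in two cases at once. In the first, $\vartheta$ is a lift, and we set $\varphi=1$ and $\gamma=\min(1/4,|B_1|/2)$. In the second, $\om\cdot p\ge1/M'$ on $Q_R^\tau$, and we set
\[
\varphi=\om\cdot p,\qquad\vartheta=\frac{\om\cdot q}{\om\cdot p},\qquad\gamma=\frac{\min(1/4,|B_1|/2)}{M'},
\]
where $q$ is any unit vector. Take $A=A_\gamma$.

Let $\vartheta_+$ and $\vartheta_-$ be the supremum and infimum of $\vartheta$ on $Q_R^\tau$. We may assume that $O=\vartheta_+-\vartheta_->0$. The functions
\[
v_\pm=\pm(\vartheta_\pm-\vartheta)\varphi/O
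\]
take values in $[0,1]$, and $v_++v_-=\varphi$. In the first case $\cL v_\pm=0$. In the second they are linear in $\om$, so $\cL v_\pm=|\nabla\om|^2v_\pm\ge0$.

Suppose that $t_*-3r^2\ge\tau$. Then one of $v_\pm$ is at least $\gamma$ on half of $B_r(x_*)\times[t_*-3r^2,t_*-2r^2]$. Lemma \ref{growth}(ii), with $t_1=t_*-3r^2$, shows that this function is at least $e^{-A}$ on $Q_r^\tau$.

Suppose that $t_*-3r^2<\tau$ and $2\osc_{B_R(x_*)}\vartheta(\cdot,\tau)<O$. Then one of $v_\pm$ is at least $\gamma$ on $B_R(x_*)\times\{\tau\}$, and Lemma \ref{growth}(i) gives the same conclusion.

In both situations $\osc_{Q_r^\tau}\vartheta\le(1-e^{-A})O$. This proves \eqref{step}, and the second entry of the maximum is needed only if $t_*-\tau<3r^2$.

To prove (i), iterate \eqref{step} along the radii $(A+1)^{-j}R$. The map $\om\mapsto\om/(\om\cdot p)$ is bi-Lipschitz on the cap $\{\om\cdot p\ge1/M'\}$. For a lift with oscillation at most $M'$, the oscillations of $\om$ and of the lift on a connected set are comparable up to a factor $C_{M'}$. Hence \eqref{holder} follows.
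\end{proof}

We can now remove the hypothesis \eqref{H}.

\begin{proposition}\label{apriori}
Fix $M$ and $r_0$. There are $\ve_0>0$ and numbers $\delta_\ve\to0$, which do not depend on $T$, with the following property. If $\ve\le\ve_0$, $u\ne0$ on $\R^m\times[0,T]$ and \eqref{T} holds, then \eqref{H} and \eqref{small} hold with $\delta=\delta_\ve$. In particular $\rho\ge2c_0$, and all the preceding estimates apply on $[0,T]$.
\end{proposition}

\begin{proof}
Fix $\delta\le c_M/2$, small enough for Section \ref{s2}, and take $\ve r_0^{-2}\le c_M/2$. By Lemma \ref{layer} and \eqref{interp}, the inequalities \eqref{H} hold strictly at $t=0$. Let $[0,T']\subset[0,T]$ be the maximal interval on which they hold. On this interval $\rho\ge2c_0$.

For $t\le\min(t_\ve,T')$, Lemma \ref{layer} and (A3) show that the oscillation of $\om(\cdot,t)$ on balls of radius $\ve^{-1/2}$ tends to zero uniformly as $\ve\to0$. For $t_\ve\le t\le T'$ we apply \eqref{holder} with $\tau=t_\ve$, $r=1$ and $R=\ve^{-1/2}$. We conclude that $\osc_{B_1(x)}\om(\cdot,t)\le o_\ve$ on $[0,T']$, where $o_\ve\to0$ does not depend on $T'$.

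By \eqref{interp}, $|\nabla\om|+|\nabla^2\om|\le\delta_\ve:=Co_\ve^{1/2}$, and this is less than $\delta$ for small $\ve$. Hence $T'=T$.
\end{proof}

\section{The life span of the limit}\label{s5}

We return to the original variables, and put $\tau_\ve=\ve^2(1+t_\ve)$. The estimates of Lemma \ref{osc} are invariant under this change of scale.

\subsection{Choice of the subsequence}
For $\phi\in C^1$ we have the energy identity
\begin{equation}\label{enid}
\frac d{dt}\int\phi\,d\mu_t^\ve=\int\pa_t\phi\,d\mu_t^\ve-\int\ve\phi|\pa_tu^\ve|^2-\int\ve\,\pa_tu^\ve\cdot(\nabla\phi\cdot\nabla)u^\ve.
\end{equation}
Thus $\mu_t^\ve(\Omega)+\int_0^t\!\int\ve|\pa_tu^\ve|^2\le C$. Also $\frac d{dt}\int\phi\,d\mu_t^\ve\le C_\phi$ for every positive $\phi\in C^1(\Omega)$. Helly's theorem gives a subsequence with $\mu_t^\ve\rightharpoonup\mu_t$ for all $t\ge0$.

Let $\Phi(\rho)=\int_a^\rho|S|$. Then $|\nabla\Phi(\rho^\ve)|\,dx\le\mu_t^\ve$, and $\Phi(\rho^\ve)$ is bounded in $C^{1/2}([0,\infty);L^1)$. Since $\int W(\rho^\ve)\le C\ve$, a further subsequence satisfies
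\[
\rho^\ve\to a+(b-a)\chi\quad\text{in }C_{\rm loc}([0,\infty);L^1),\qquad\chi\in\{0,1\},\qquad\sigma|\nabla\chi(\cdot,t)|\le\mu_t.
\]
We also arrange that $u^\ve$ converges weakly-$*$ in $L^\infty(\Omega\times(0,\infty))$ to some $u^0$. This subsequence is fixed from now on.

Call $T>0$ \emph{good} if there are $M$ and $r_0$ such that, for all small $\ve$ in the subsequence, $u^\ve\ne0$ on $\Omega\times[0,T]$ and all cylinders $Q_{r_0}(x,t)$ with $t\le T$ are $M$-tame. Let $T_*$ be the supremum of the good times.

If $T$ is good, Proposition \ref{apriori} applies. By Lemma \ref{layer} and \eqref{holder} with $\tau=\tau_\ve$, for $r\le R\le r_0$ and $t\le T$,
\[
\osc_{Q_r(x,t)}\om^\ve\le C_M(r/R)^\alpha+C_M\osc_{B_R(x)}\om_0+o(1),
\]
uniformly in $(x,t)$. So the sequence $\om^\ve$ is equicontinuous on $\Omega\times[0,T]$. Each uniform limit point $\om$ satisfies $u^0=(a+(b-a)\chi)\om$, and is thereby determined. Hence the whole subsequence converges uniformly to a continuous map $\om$ with $\om(\cdot,0)=\om_0$. By \eqref{holder} without its last term, $\om$ is locally H\"older continuous for $t>0$.

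\subsection{Proof of (c) and of $T_*>0$}
Let $C_2$ and $\alpha$ be the constants in \eqref{holder} for $M'=2$. Choose $\kappa\le1/8$ with
\[
C_2\kappa^{\alpha/2}+2C_2\kappa<1/4.
\]
Let $t=0$ or $0<t<T_*$, and suppose that $\osc_{B_r(x)}\om(\cdot,t)<\kappa$ for all $x$. Put $\tau=\max(t,\tau_\ve)$. For small $\ve$ we have $\osc_{B_r(x)}\om^\ve(\cdot,\tau)\le2\kappa$. By equicontinuity, or by Lemma \ref{layer} if $t=0$, there is $r_1\le r$ independent of $\ve$ such that $\osc\om^\ve\le1/4$ on all cylinders of radius $r_1$ ending at a time at most $\tau$.

Let $\tau'\le t+\kappa r^2$ be the largest time such that
\[
u^\ve\ne0\quad\text{and}\quad|\om^\ve(x,t')-\om^\ve(x,\tau)|\le1/4\qquad\text{for all }x\text{ and }t'\in[\tau,\tau').
\]
Then $\osc\om^\ve\le1$ on the sets $B_r(x)\times[\tau,\tau')$, and on all cylinders of radius $r_1$ ending before $\tau'$. These sets are therefore $2$-tame. Proposition \ref{apriori} gives $\rho^\ve\ge2c_0$ up to the time $\tau'$. Then \eqref{holder}, with radii $\sqrt\kappa\,r$ and $r$, gives
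\[
|\om^\ve(x,t')-\om^\ve(x,\tau)|\le C_2\kappa^{\alpha/2}+2C_2\kappa<1/4\qquad(\tau\le t'<\tau').
\]
By continuity $\tau'=t+\kappa r^2$, and this time is good. This proves (c). The case $t=0$ shows that $T_*>0$.

\subsection{Proof of (a) and (b)}
In case (b) there are $p$ and $M$ such that, for small $\ve$, the data lie in the convex cone $\{u\ne0:u\cdot p\ge|u|/M\}$. The kernel in \eqref{kernel} is positive, so $u^\ve$ stays in this cone for all time. Every $T$ is good.

In case (a), write $\om_0=e^{i(\mathbf k\cdot x+\psi_0)}$ with $\mathbf k\in2\pi\mathbb Z^m$ and $\psi_0$ periodic. For small $\ve$, and as long as $u^\ve\ne0$, we have $\om^\ve=e^{i(\mathbf k\cdot x+\psi^\ve)}$ with $\psi^\ve$ periodic. For a time interval $I$ put $O(I)=\osc_{\Omega\times I}\psi^\ve$. Lemma \ref{layer} gives $O([0,\tau_\ve])\le\osc\psi_0+1$.

Fix $T$. Suppose that $u^\ve\ne0$ on $[0,T']$ for some $T'\le T$, and that $O([0,T'])\le M_1$. Cylinders of radius $1$ are then $(M_1+2|\mathbf k|)$-tame, so Proposition \ref{apriori} applies for $\ve\le\ve_0(M_1)$.

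Let $I=[\tau,t']\subset[\tau_\ve,T']$ have length at most $1$. We apply \eqref{step} with $r=\sqrt m$, so that $B_r$ contains a period cell. This gives
\[
O(I)\le\max\big\{(1-e^{-A})O(I),\,2O(\{\tau\})\big\}+C|\mathbf k|,
\]
and hence $O(I)\le C\big(O(\{\tau\})+|\mathbf k|\big)$. The constant does not depend on $M_1$. By iteration, $O([0,T'])\le M_T$, where $M_T$ depends only on $T$, $\mathbf k$, $\osc\psi_0$ and the basic constants.

Choose $M_1=M_T+1$. The bounds $\rho^\ve\ge2c_0$ and $O([0,T'])\le M_T$ allow us to increase $T'$ until it reaches $T$. Hence $T$ is good, and $T_*=\infty$.

\section{Passage to the limit}\label{s6}

Fix $T<T_*$. By Proposition \ref{apriori} and Lemmas \ref{discrep}, \ref{cacc} and \ref{mono}, we have
\begin{gather}
\mu_t^\ve(B_r(x))\le Cr^{m-1},\qquad\ve^j|\nabla^ju^\ve|\le C_j\qquad(\ve^2\le t\le T,\ r\le1),\label{b1}\\
\int_{\ve^2}^T\!\int_\Omega\big(|\pa_t\rho^\ve|+|\nabla\om^\ve|^2\big)\le C',\qquad\int_0^T\!\int_\Omega\xi_+^\ve\le C'\ve,\label{b2}
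\end{gather}
with $C'$ independent of $\ve$. In particular $\pa_t\chi$ is a finite measure and $\nabla\om\in L^2$. This completes the verification of Definition \ref{def}(ii).

\subsection{Concentration of the energy}
Let $I_\eta=(a+\eta,b-\eta)$.

\begin{lemma}\label{tail}
There is $\eta_1>0$ such that, for $0<\eta\le\eta_1$, $0\le\zeta\in C_c^1(\R^m)$ and $\ve^2\le t\le T$,
\[
\int_{\{\rho^\ve\notin I_\eta\}}\zeta\,d\mu_t^\ve\le C\eta\int_{\{\rho^\ve\in I_\eta\}}\zeta\,d\mu_t^\ve+C\|\zeta\|_{C^1}\int_{\spt\zeta}\ve\big(|\nabla u^\ve|+|\pa_tu^\ve|+|\nabla\om^\ve|^2\big).
\]
\end{lemma}

\begin{proof}
Let $\beta(\rho)$ equal $\rho-a$ for $\rho\le a+\eta$, equal $\rho-b$ for $\rho\ge b-\eta$, vanish at $\rho_*$, and be affine on the two remaining intervals. On $I_\eta$ we have $\beta'\ge-C\eta$ and $\beta W'\ge0$. On $[c_0,K]\setminus I_\eta$ we have $\beta'=1$ and $\beta W'\ge cW$. Multiply
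\[
-\ve\Delta\rho^\ve+\ve^{-1}W'(\rho^\ve)=-\ve\pa_t\rho^\ve-\ve\rho^\ve|\nabla\om^\ve|^2
\]
by $\zeta\beta(\rho^\ve)$ and integrate by parts. The angular part of $\mu_t^\ve$ is included in the last term of the statement.
\end{proof}

\begin{lemma}\label{support}
For a.e.\ $t\in(0,T)$, the measure $\mu_t$ is concentrated on a set of finite $\cH^{m-1}$ measure.
\end{lemma}

\begin{proof}
This is the clearing-out argument of \cite{Il}. Let $\Sigma$ be the support of $d\mu_tdt$, and let $(x,t)\in\Sigma$ with $0<t<T$. There are $\ve_j\to0$ and $(x_j,t_j)\to(x,t)$ with $\rho^{\ve_j}(x_j,t_j)\in I_{\eta_1}$. Otherwise Lemma \ref{tail}, integrated in time, would show that $d\mu_tdt$ vanishes near $(x,t)$.

Take the pole $(x_j,t_j+\ve_j^2)$. The gradient bound in \eqref{b1} gives $\Theta\ge c$ at the time $t_j$. Fix a small $r>0$, and apply \eqref{mon} between the times $t-r^2$ and $t_j$. Both error terms tend to zero, so
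\[
r^{1-m}\int_{\R^m}e^{-|y-x|^2/4r^2}\,d\mu_{t-r^2}(y)\ge c.
\]
Together with the upper density bound, this gives $\mu_{t-r^2}(B_{Cr}(x))\ge cr^{m-1}$.

A disjoint family of such balls has at most $Cr^{1-m}$ members. Hence the slice $\Sigma_t$ satisfies $\cH^{m-1}(\Sigma_t)\le C$. For a.e.\ $t$, the measure $\mu_t$ is concentrated on $\Sigma_t$.
\end{proof}

\subsection{Rectifiability and Brakke's inequality}
The following blow-up argument goes back to Ambrosio and Soner \cite{AS}.

\begin{lemma}\label{rect}
Let $\mu$ be a measure on $\Omega$ with $\mu(B_r)\le Cr^{m-1}$ for $r\le1$, concentrated on a set of finite $\cH^{m-1}$ measure. Let $N$ be a Borel field of nonnegative symmetric matrices with $\tr N\le1$, and let $H\in L^2(\mu)$. Suppose that
\begin{equation}\label{fv}
\int(I-N):\nabla\varphi\,d\mu=-\int H\cdot\varphi\,d\mu\qquad\text{for all }\varphi\in C^1(\Omega;\R^m).
\end{equation}
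Then $\mu$ is $(m-1)$-rectifiable with mean curvature $H$, and $N=\nu\otimes\nu$, where $\nu$ is its unit normal.
\end{lemma}

\begin{proof}
The upper $(m-1)$-density of $\mu$ is positive $\mu$-a.e., because the set where it is at most $c$ has measure at most $Cc$ \cite[Theorem 3.2]{Si}. Let $x$ be a point of positive upper density which is a Lebesgue point of $N$ and of $|H|$. Along suitable radii $r_j\to0$, the measures $r_j^{1-m}\mu(x+r_j\,\cdot)$ converge to a measure $\mu_\infty\ne0$. It satisfies $\mu_\infty(B_R)\le CR^{m-1}$ for all $R$, and \eqref{fv} gives $(I-N(x))\nabla\mu_\infty=0$.

If $I-N(x)$ were invertible, $\mu_\infty$ would be a positive multiple of Lebesgue measure, contradicting its growth. So $N(x)$ has the eigenvalue $1$. Since $N\ge0$ and $\tr N\le1$, it follows that $N(x)=\nu\otimes\nu$ for a unit vector $\nu$.

Thus $\mu$ with the planes $\nu^\perp$ is a varifold with bounded first variation and a.e.\ positive upper density. By Allard's theorem \cite[5.5(1)]{Al1}, such a varifold is rectifiable.
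\end{proof}

We have the stress identity
\begin{equation}\label{stress}
\pa_i\Big(\frac\ve2|\nabla u^\ve|^2+\frac1\ve F(u^\ve)\Big)-\sum_j\pa_j\big(\ve\,\pa_iu^\ve\cdot\pa_ju^\ve\big)=-\ve\,\pa_tu^\ve\cdot\pa_iu^\ve.
\end{equation}
Note also that $\ve|\nabla u^\ve|^2dx=\mu_t^\ve+\xi^\ve dx$. By \eqref{b2} and the Cauchy--Schwarz inequality, any subsequence has a further one along which
\[
\ve\,\pa_iu^\ve\cdot\pa_ju^\ve\,dxdt\rightharpoonup N_{ij}\,d\mu_tdt,\qquad-\ve\,\pa_tu^\ve\cdot\pa_iu^\ve\,dxdt\rightharpoonup H_i\,d\mu_tdt.
\]
Here $N\ge0$ and $\tr N\le1$, and for $\phi\ge0$,
\begin{equation}\label{lsc}
\int_{t_1}^{t_2}\!\!\int\phi|H|^2d\mu_tdt\le\liminf_{\ve\to0}\int_{t_1}^{t_2}\!\!\int\ve\phi|\pa_tu^\ve|^2.
\end{equation}

By \eqref{stress}, the relation \eqref{fv} holds for a.e.\ $t$. Lemmas \ref{support} and \ref{rect} show that $\mu_t$ is rectifiable with mean curvature $H$, and that $\tr N=1$. The last fact means that $\xi^\ve\rightharpoonup0$. With \eqref{b2}, it gives $\xi^\ve\to0$ in $L^1(\Omega\times(0,T))$.

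Now integrate \eqref{enid} over $(t_1,t_2)$ and let $\ve\to0$. The last term of \eqref{enid} does not concentrate at $t_1$ or $t_2$, since its integral over a time interval of length $h$ is $O(\sqrt h)$. Using \eqref{lsc}, we obtain \eqref{brakke}.

\subsection{Integrality}
The scalar case is due to Tonegawa \cite{To}. We use instead a slicing argument in the manner of \cite{Lin}, with Allard's constancy argument \cite{Al2}.

\begin{lemma}
For a.e.\ $t$, the density of $\mu_t$ is an integer multiple of $\sigma$ at $\mu_t$-a.e.\ point.
\end{lemma}

\begin{proof}
\emph{Step 1: blow-up.} For a.e.\ $t$, Fatou's lemma gives a subsequence along which $\int(|\xi^\ve|+\ve|\nabla\om^\ve|^2)\,dx\to0$ and $\ve|\pa_tu^\ve|^2dx$ converges to a finite measure $\mu'$. Applying \eqref{stress} and Lemma \ref{rect} at this time, we see that $\ve\,\pa_iu^\ve\cdot\pa_ju^\ve\,dx\rightharpoonup\nu_i\nu_j\,\mu_t$.

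For $\mu_t$-a.e.\ $x$, the measure $\mu_t$ has a tangent plane at $x$ with some density $q>0$, the point $x$ is a Lebesgue point of $\nu\otimes\nu$, and $\mu'(B_r(x))=O(r^{m-1})$. Fix such a point, and rotate so that $\nu(x)=e_m$. Write $x=(x',x_m)$ for the new coordinates.

Rescale parabolically about $(x,t)$ by factors $r$ tending to zero sufficiently slowly. The dissipation $\int_{B_{Rr}(x)}\ve|\pa_tu^\ve|^2$ is multiplied by $r^{3-m}$, and so becomes $O(r^2)$. We obtain time slices of solutions, again called $u^\ve$ with new parameters $\ve\to0$. They satisfy $\ve^j|\nabla^ju^\ve|\le C_j$ and Lemma \ref{tail}. Denoting their energy densities by $\en^\ve$, we have
\begin{gather*}
\en^\ve dx\rightharpoonup q\,\cH^{m-1}\llcorner\{x_m=0\},\\
|\xi^\ve|+\ve|\nabla'u^\ve|^2+\ve|\nabla\om^\ve|^2+\ve|\pa_tu^\ve|^2\to0\quad\text{in }L^1_{\rm loc}(\R^m).
\end{gather*}

\emph{Step 2: the energy on vertical lines.} Let $\zeta\in C_c^\infty(-1,1)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $[-\frac12,\frac12]$. Put $E^\ve(x')=\int\zeta(x_m)\en^\ve\,dx_m$, so that $E^\ve\rightharpoonup q$. By \eqref{stress} and Step 1,
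\[
\nabla'E^\ve=\dv'A^\ve+g^\ve,\qquad A^\ve,g^\ve\to0\ \text{ in }L^1_{\rm loc}(\R^{m-1}).
\]
Let $\psi\in C_c^\infty(\R^{m-1})$ equal $1$ on the unit ball $B_1'$. Then
\[
\psi E^\ve=\Delta^{-1}\dv'\dv'(\psi A^\ve)+\Delta^{-1}\dv'\tilde g^\ve,
\]
where $\tilde g^\ve$ is bounded in $L^1$ and has fixed compact support. The first term tends to zero in distributions. It also tends to zero in measure, by the Calder\'on--Zygmund weak $(1,1)$ estimate. The second term is a convolution with a multiple of $x'/|x'|^{m-1}$, so it is precompact in $L^1_{\rm loc}$. It therefore converges in $L^1_{\rm loc}$ to $q\psi$. Hence $E^\ve\to q$ in measure on $B_1'$.

\emph{Step 3: counting transitions.} Fix $\eta\le\eta_1$. By Steps 1 and 2, Lemma \ref{tail} and Chebyshev's inequality, there are points $x'_\ve\in B_1'$ with $E^\ve(x'_\ve)\to q$ such that, on the segments $\{x'_\ve\}\times(-1,1)$,
\begin{gather*}
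\int\big(|\xi^\ve|+\ve|\nabla'u^\ve|^2+\ve|\nabla\om^\ve|^2\big)dx_m+\int_{|x_m|\ge1/4}\en^\ve dx_m\to0,\\
\int_{\{\rho^\ve\notin I_\eta\}}\en^\ve dx_m\le Cq\eta.
\end{gather*}
On these segments the function $z=\ve^2|\pa_m\rho^\ve|^2-S(\rho^\ve)^2$ satisfies $\ve^{-1}\int|z|\to0$ and has Lipschitz constant at most $C/\ve$. Thus $z\to0$ uniformly, and $\pa_m\rho^\ve\ne0$ wherever $\rho^\ve\in\overline{I_\eta}$. The gradient bound also shows that $\rho^\ve\notin\overline{I_\eta}$ at $x_m=\pm\frac12$.

Consequently the set $\{|x_m|<\frac12,\ \rho^\ve\in I_\eta\}$ consists of a finite number $J_\ve$ of intervals, and $\rho^\ve$ maps each of them monotonically onto $I_\eta$. On this set $(\ve|\pa_m\rho^\ve|-S)^2\le|z|$. So the energy there equals
\[
\int S(\rho^\ve)|\pa_m\rho^\ve|\,dx_m+o(1)=J_\ve\int_{I_\eta}S+o(1).
\]
In particular $J_\ve\le Cq$. Since $\int_{I_\eta}S=\sigma-O(\eta^2)$, we conclude that $\dist(q,\sigma\mathbb Z)\le Cq\eta$. Now let $\eta\to0$.
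\end{proof}

This completes the verification of Definition \ref{def}(i).

\subsection{The equation for the direction field}
Put $w^\ve=(\rho^\ve)^2$. Then
\begin{equation}\label{omeq}
w^\ve\pa_t\om^\ve=\dv(w^\ve\nabla\om^\ve)+w^\ve|\nabla\om^\ve|^2\om^\ve.
\end{equation}
To prove strong convergence of the gradients we use the time regularization of Landes \cite{La},
\[
\om_h(t)=h^{-1}\int_0^te^{-(t-t')/h}\om(t')\,dt',\qquad\pa_t\om_h=h^{-1}(\om-\om_h).
\]
As $h\to0$, we have $\nabla\om_h\to\nabla\om$ in $L^2$, and $\om_h\to\om$ locally uniformly for $t>0$.

Let $0\le\varphi\in C_c^\infty(0,T)$ and $z=\om^\ve-\om_h$. Testing \eqref{omeq} with $\varphi z$ gives
\[
\iint\varphi w^\ve\nabla\om^\ve:\nabla z=\frac12\iint\pa_t(\varphi w^\ve)|z|^2+\iint\varphi w^\ve|\nabla\om^\ve|^2\om^\ve\cdot z-\iint\varphi w^\ve\pa_t\om_h\cdot z.
\]
By \eqref{b2}, the first two terms on the right are $O(\sup_{\spt\varphi}|z|)$, uniformly in $\ve$ and $h$. As $\ve\to0$, the third tends to $-h^{-1}\iint\varphi w|\om-\om_h|^2\le0$. Letting $\ve\to0$ and then $h\to0$, we find
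\[
\limsup_{\ve\to0}\iint\varphi w^\ve|\nabla\om^\ve|^2\le\iint\varphi w|\nabla\om|^2.
\]
Now $w^\ve\to w$ boundedly in measure, $w^\ve\ge c$, and $\nabla\om^\ve\rightharpoonup\nabla\om$. It follows that $\nabla\om^\ve\to\nabla\om$ in $L^2_{\rm loc}(\Omega\times(0,T))$.

The left side of \eqref{omeq} equals $\pa_t(w^\ve\om^\ve)-\om^\ve\pa_tw^\ve$. Here $\pa_tw^\ve\rightharpoonup\pa_tw$ as measures, and $\om^\ve\to\om$ uniformly. We can therefore pass to the limit in every term and obtain \eqref{weak}. Since $T<T_*$ was arbitrary, Theorem \ref{main} is proved.

\subsection{Proof of Theorem \ref{ws}}
We first work on the times $t\le T$ with $t<T_*$. Let $d$ be the signed distance to $\Gamma_t$. Choose a smooth function $\phi$ which equals $d^2$ near the interface and is positive off it. Near the interface, $|\pa_td-\Delta d|\le C|d|$ and $\nabla^2d\,\nabla d=0$. It follows that
\[
\pa_t\phi-(I-\nu\otimes\nu):\nabla^2\phi\le C\phi\qquad\text{for every unit vector }\nu,
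\]
where the constants now depend on the smooth solution. By \eqref{brakke}, \eqref{fv} and Gronwall's lemma, $\int\phi\,d\mu_t=0$. So $\spt\mu_t\subset\Gamma_t$, and $\chi(\cdot,t)$ is locally constant off $\Gamma_t$. Its continuity in time gives $\chi(\cdot,t)=\mathbf 1_{\Omega_t^+}$. In particular $|\pa_tw|\le C\,\cH^{m-1}\llcorner\Gamma_t\,dt$.

The map $\bar\om$ is Lipschitz, and it solves $w\pa_t\bar\om=\dv(w\nabla\bar\om)+w|\nabla\bar\om|^2\bar\om$ weakly. We test this equation with $\om$, and \eqref{weak} with $\bar\om$. For $z=\om-\bar\om$ and $y=1-\om\cdot\bar\om=\frac12|z|^2$, we get
\[
\frac d{dt}\int wy+\int w|\nabla z|^2\le C\int_{\Gamma_t}y\,d\cH^{m-1}+\int w\big(|\nabla\om|^2+|\nabla\bar\om|^2\big)y.
\]
As long as $y\le1/4$, we use $|\nabla\om|^2\le2|\nabla z|^2+C$ and the trace inequality on $\Gamma_t$ to absorb the gradient terms. This gives $\frac d{dt}\int wy\le C\int wy$. Since $y$ is continuous and vanishes at $t=0$, it vanishes identically.

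Thus $\om=\bar\om$, which is uniformly continuous. If $T_*\le T$, this contradicts Theorem \ref{main}(c). Hence $T_*>T$.\qed

\appendix
\section{The proof of Theorem \ref{gen}}\label{app}

We use barriers of the kind introduced in \cite{FM,Ch}; see also \cite{AHM}. Let $u(x,t)=u^\ve(\ve x,\ve^2t)$. Constants may now depend on $u_0$.

Lemma \ref{layer} does not use (A2). It shows that the oscillation of $\om$ on unit balls is $O(\ve|\log\ve|^3)$ for $t\le t_\ve$. For $t\le1$, differentiating the equation gives $|\nabla u|\le C\ve$. For later times we use \eqref{interp}, the subsolution $2c_0$ and a continuity argument. We obtain
\begin{equation}\label{fsmall}
2c_0\le\rho\le K,\qquad0\le f\le\ve^{4/3}\qquad(0\le t\le t_\ve).
\end{equation}
All times below are $O(|\log\ve|)$, so they lie in this range. Let $d$ be the signed distance to $\ve^{-1}\Gamma_0$, taken positive where $|u_0(\ve x)|>\rho_*$.

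\emph{Step 1: leaving the unstable radius.} Let $\lambda_*=-W''(\rho_*)>0$. Choose $\beta>1$ such that
\[
|W'(\rho_*+y)+\lambda_*y|\le\lambda_*(\beta-1)y^2\qquad\text{for }|y|\le K.
\]
Put $y_0=|u_0|-\rho_*$ and
\[
z=e^{\lambda_*t}\big(y_0(\ve x)-C_1\ve^2e^{\lambda_*t}-\ve\big)+\ve,\qquad h(z)=\frac z{1+\beta z}\quad(z>-1/\beta).
\]
Then $zh'=h-\beta h^2$ and $h'=(1-\beta h)^2$. Where $h\ge-\rho_*$ we also have $|h''|\le Ch'$. Moreover
\[
\pa_tz=\lambda_*(z-\ve)-C_1\lambda_*\ve^2e^{2\lambda_*t},\qquad|\Delta z|+|\nabla z|^2\le C\ve^2e^{2\lambda_*t}.
\]
If $C_1$ is large, then wherever $h\ge-\rho_*$,
\[
(\pa_t-\Delta)h(z)\le\lambda_*(h-\beta h^2)-\lambda_*\ve h'\le-W'(\rho_*+h)-\lambda_*(h^2+\ve h').
\]
Here $h^2+\ve h'\ge c\ve$, which dominates $f$ by \eqref{fsmall}. Initially $h(z)\le z\le y_0(\ve x)$, and $\rho$ is positive. By comparison, $\rho\ge\rho_*+h(z)$ wherever $z>-1/\beta$.

At $T_0=\lambda_*^{-1}|\log\ve|$ we have $z\ge y_0(\ve x)/\ve-C_1-1$. Since $\rho_*$ is a regular value of $|u_0|$, this gives $\rho(\cdot,T_0)\ge\rho_*+c$ where $d\ge C$. The corresponding upper barrier, built from $-y_0$, gives $\rho(\cdot,T_0)\le\rho_*-c$ where $d\le-C$.

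\emph{Step 2: approaching the wells.} Fix a small $\eta>0$. If $y(t)$ solves $y'=-W'(y)$, then $(\pa_t-\Delta-C)(y-\rho)_+\le f$ and $(\pa_t-\Delta-C)(\rho-y)_+\le0$. We use this with the initial values $2c_0$, $K$ and $\rho_*\pm c$ at the time $T_0$. By the decay of the heat kernel, at some time $T_1=T_0+C_\eta$,
\[
a-\tfrac\eta2\le\rho\le b+\tfrac\eta2,\qquad\rho\ge b-\eta\ \text{ if }d\ge C'_\eta,\qquad\rho\le a+\eta\ \text{ if }d\le-C'_\eta.
\]

\emph{Step 3: exponential tails.} Let $U$ solve $U'=S(U)$ with $U(0)=\rho_*$, so that $U''=W'(U)$. Let $\tilde d$ be a periodic $C^2$ function which equals $d$ for $|d|\le c/\ve$, and elsewhere has the sign of $d$ and modulus at least $c/\ve$. We choose it with $|\nabla\tilde d|\le C$ and $|\Delta\tilde d|\le C\ve$. For $t\ge T_1$ set
\[
\rho^\pm=U(\tilde d\pm p(t))\pm\varrho(t),\qquad\varrho=\eta e^{-\lambda(t-T_1)}+\ve^{2/3},\qquad p'=C_2\varrho.
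\]
By Step 2, $\rho^-\le\rho\le\rho^+$ at $t=T_1$ if $p(T_1)$ is a large constant. The function $p$ stays bounded for $t\le t_\ve$. By \eqref{laguerre}, $W''(U)\ge2\lambda-CU'$. If $C_2$ is large and $\eta$ is small, then
\[
\pm\big[(\pa_t-\Delta)\rho^\pm+W'(\rho^\pm)\big]\ge C_2\varrho U'-\lambda\varrho+\varrho W''(U)-C\varrho^2-C\ve\ge\tfrac\lambda2\varrho-C\ve\ge f.
\]
Hence $\rho^-\le\rho\le\rho^+$ for $T_1\le t\le t_\ve$.

Let $T_2=T_1+\lambda^{-1}|\log\ve|+1$. On $[T_2-1,T_2]$ we have
\[
\big|\rho-a-(b-a)\mathbf 1_{\{d>0\}}\big|\le Ce^{-c|\tilde d|}+C\ve^{2/3}.
\]
Interior gradient estimates for \eqref{polar}, together with \eqref{fsmall}, then give
\[
\en(\cdot,T_2)\le Ce^{-c|\tilde d|}+C\ve^{4/3}.
\]
In the original variables, at the time $s_\ve=\ve^2T_2$, the energy density is therefore at most
\[
C\ve^{-1}e^{-c\,\dist(x,\Gamma_0)/\ve}+C\ve^{1/3}.
\]
This gives (A2) and $\spt\mu_0\subset\Gamma_0$, and the preceding bound on $\rho$ identifies $\chi(\cdot,0)$. Finally, (A1) follows from \eqref{fsmall}, and (A3) from Lemma \ref{layer}.\qed

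\end{document}
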